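\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\begin{document}
\begin{abstract}
We prove Leggett's parity rule for spinless fermions on a ring with an arbitrary external potential and a convex pair interaction, such as the Coulomb repulsion. At every temperature the free energy is strictly monotone in the flux between consecutive multiples of half a flux quantum, in a direction fixed by the parity of the particle number. The rule is usually stated for all interactions. We show that in this generality it is false, even for repulsive ones.
\end{abstract}
\title[Leggett's parity rule]{Leggett's parity rule \\ for persistent currents}
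\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Byers and Yang \cite{byers-yang} observed that the free energy of a ring is a periodic function of the magnetic flux $\Phi$ through it. B\"uttiker, Imry and Landauer \cite{bil} pointed out that a small normal ring therefore carries a current in equilibrium, even if it is disordered. For $N$ non-interacting spinless fermions the ring is diamagnetic if $N$ is odd and paramagnetic if $N$ is even, see \cite{cgrs}. Leggett \cite{leggett} argued that this parity rule survives arbitrary disorder and arbitrary interactions. In units in which the flux quantum is $2\pi$, his claim is that the ground state energy is largest at $\Phi=\pi$ for odd $N$ and at $\Phi=0$ for even $N$. We follow the account in \cite{waintal}.

The claim is quoted both as Leggett's conjecture \cite{loss,gp,lancer} and as Leggett's theorem \cite{waintal}. Loss \cite{loss} derived it within the Luttinger liquid description, and Gogolin and Prokof'ev \cite{gp} from an asymptotic formula for the current. For microscopic interacting Hamiltonians, what has been proved concerns the opposite extremum. At one of the two fluxes $0$ and $\pi$ all terms of the path integral are positive. That flux minimizes the free energy \cite{lieb-nachtergaele,waintal}, and the ground state there is non-degenerate \cite{corso}.

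At the other flux the terms alternate in sign, and Leggett's argument is variational. It concentrates the phase of a trial function on the nodal set of the ground state. For this, every loop of non-zero winding number in configuration space has to meet the nodal set. Antisymmetry guarantees this only for loops of odd winding number.

We show that this gap is real, and we prove the rule for the interactions of main physical interest. It fails for four particles with a bounded repulsive potential. It holds whenever the pair potential is convex, on the lattice and in the continuum, for all particle numbers, external potentials and coupling strengths. In that case we obtain more than Leggett's bounds. The current has a definite sign on the whole half period at every temperature. At zero temperature all its harmonics have definite signs, and the energy difference between periodic and antiperiodic boundary conditions is determined by Kohn's stiffness up to a factor $\pi^2/4$.

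The results are stated in Section \ref{rule}. They come from the location of the zeros of the heat kernel as a function of complex flux. Section \ref{heights} contains the underlying theorem on integer height functions, and Section \ref{kernel} applies it to the lattice ring. The lattice results are proved in Section \ref{mainproof}. Section \ref{continuum} treats the continuum and the counterexample.

\section{The parity rule}\label{rule}
The \emph{lattice ring} has sites $x=1,\dots,L$, taken modulo $L\ge3$, and carries $N$ fermions, where $1\le N\le L-1$. With $n_x=c_x^*c_x$ its Hamiltonian is
\begin{equation}\label{e:lattice}
H=-\sum_x t_x\bigl(e^{i\Phi/L}c_{x+1}^*c_x+e^{-i\Phi/L}c_x^*c_{x+1}\bigr)
+\sum_x u_xn_x+\sum_{x<y}v(x,y)n_xn_y .
\end{equation}
The $t_x>0$ and $u_x\in\R$ are arbitrary, and $v$ is real and symmetric. We call the interaction \emph{convex} if
\begin{equation}\label{e:convex}
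v(x+1,y)+v(x,y+1)\ge v(x,y)+v(x+1,y+1)
\end{equation}
whenever $x,x+1,y,y+1$ are distinct. For $v(x,y)=V(y-x)$ this says that $V$ is convex on $\{1,\dots,L-1\}$. Every nearest neighbour repulsion satisfies \eqref{e:convex}, also if its strength varies from bond to bond.

The \emph{continuum ring} is $\R/\Z$, with Hamiltonian
\begin{equation}\label{e:cont}
H=\sum_{j=1}^N\bigl((-i\partial_j-\Phi)^2+U(x_j)\bigr)+\sum_{i<j}V(x_i-x_j).
\end{equation}
Here $U$ is real, bounded and measurable, and $V\ge0$ is even and $1$-periodic. The operator is defined by its form, on the antisymmetric $H^1$ functions of finite interaction energy. We call the interaction \emph{convex} if $V$ is finite and convex on $(0,1)$. It may be arbitrarily singular at $0$. Any convex non-increasing function of the chord length $\pi^{-1}|\sin\pi r|$ qualifies. This covers the Coulomb, screened Coulomb and dipolar repulsions on a round ring.

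In both models the spectrum is even and $2\pi$-periodic in $\Phi$. Put
\begin{equation}\label{e:phi}
\varphi\equiv\Phi+(N-1)\pi \pmod{2\pi},\qquad |\varphi|\le\pi .
\end{equation}
We regard $Z_\beta=\Tr e^{-\beta H}$, the free energy $F_\beta=-\beta^{-1}\log Z_\beta$ and the ground state energy $E=F_\infty$ as functions of $\varphi$. The persistent current is $I_\beta=-\partial F_\beta/\partial\Phi$. In this notation Leggett's claim is $E(\varphi)\le E(\pi)$, and the known bound is $F_\beta(\varphi)\ge F_\beta(0)$.

Our main result is the following.
\begin{thm}\label{main}
For either ring with a convex interaction, and for every $0<\beta\le\infty$, we have $F_\beta'(\varphi)>0$ for $0<\varphi<\pi$. Equivalently,
\[
(-1)^N I_\beta(\Phi)\,\sin\Phi>0,\qquad \Phi\notin\pi\Z .
\]
\end{thm}

It follows by differentiation from a description of the flux dependence. For $0\le\tau\le1$ and $y\in\C\setminus[1,\infty)$ let $\ell(\tau,y)=-\tau^{-1}\log(1-\tau y)$, with $\ell(0,y)=y$. For $\tau<1$ the same formula defines $\ell(\tau,1)$.
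\begin{thm}\label{repr}
Let the interaction be convex.\\
(i) For $0<\beta<\infty$ there are $a_k\ge0$, with $a_k>0$ for some $k\ge1$, such that
\begin{equation}\label{e:Z}
Z_\beta(\varphi)=\sum_{k\ge0}a_k\cos^{2k}(\varphi/2).
\end{equation}
(ii) There is a non-zero finite positive measure $\nu$ on $[0,1)$ such that
\begin{equation}\label{e:E}
E(\varphi)=E(0)+\int\ell\bigl(\tau,\sin^2(\varphi/2)\bigr)\,d\nu(\tau).
\end{equation}
In particular $E$ extends holomorphically to the strip $|\re\varphi|<\pi$.\\
(iii) On the lattice the ground state is non-degenerate for $|\varphi|<\pi$, and none of its components in the occupation basis vanishes.
\end{thm}

There are two customary measures of the sensitivity of a ring to its boundary condition. One is the curvature $D=E''(0)$, which up to normalization is Kohn's stiffness \cite{kohn}. The other is the shift $E(\pi)-E(0)$, in the spirit of Edwards and Thouless \cite{edwards-thouless}. They turn out to be comparable, uniformly in all parameters.
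\begin{cor}\label{thouless}
Let the interaction be convex. Then $D>0$ and
\begin{equation}\label{e:thouless}
2D\sin^2(\varphi/2)\le E(\varphi)-E(0)\le \tfrac12D\varphi^2,\qquad|\varphi|\le\pi .
\end{equation}
The Fourier series of the ground state current is
\[
I_\infty(\Phi)\sim\sum_{k\ge1}(-1)^{kN}A_k\sin k\Phi,
\]
where $A_1,A_2,\dots$ are the moments of order $0,1,\dots$ of a non-zero positive measure on $[0,1)$. In particular $A_1>0$ and $A_1\ge A_2\ge\dots\ge0$.
\end{cor}

The upper bound in \eqref{e:thouless} is the usual variational estimate, and a single free particle attains it. The lower bound is attained to first order in $t_L$ as $t_L\to0$.

Convexity cannot be replaced by the assumption that the interaction is repulsive.
\begin{prop}\label{counter}
In \eqref{e:cont} take $N=4$ and $U=0$. Let $V(r)=\gamma$ if the distance from $r$ to $\Z$ is less than $2/5$, and $V(r)=0$ otherwise. For all large $\gamma$ the ground state energy at $\Phi=\pi/2$ is strictly greater than at $\Phi=0$.
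\end{prop}

The lattice results hold equally for hard-core bosons, with $\varphi=\Phi$. Thus they apply to the $XXZ$ ring with antiferromagnetic $z$-couplings in arbitrary longitudinal fields. We make no claim about particles with spin or about soft-core bosons.

\section{Height functions}\label{heights}
We will write the flux as a fugacity for a height difference in a model of the following kind.
\begin{defn}\label{model}
A height model consists of a finite connected multigraph with vertex set $\mathcal V$ and of the data below. Each edge $e$ is oriented from $e^-$ to $e^+$ and carries a set $\Delta_e$, which consists of one integer or of two consecutive integers. The set
\[
\mathcal C=\{h:\mathcal V\to\Z\mid h(e^+)-h(e^-)\in\Delta_e\text{ for all }e\}
\]
is assumed to be non-empty. The weight of $h\in\mathcal C$ is
\[
w(h)=\exp\Bigl(\sum_x b_xh(x)-\sum_{\{x,y\}}J_{xy}\bigl(h(x)-h(y)\bigr)^2\Bigr),
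\]
where $b_x\in\R$, $\sum_xb_x=0$ and $J_{xy}\ge0$. The last sum is over all pairs of vertices.
\end{defn}
Both $\mathcal C$ and $w$ are invariant under $h\mapsto h+1$. Put $\Omega=\C\setminus(-\infty,0]$.
\begin{thm}\label{zeros}
For any height model and any $p,q\in\mathcal V$, the Laurent polynomial
\[
P(\zeta)=\sum_{h\in\mathcal C,\ h(q)=0}w(h)\,\zeta^{h(p)}
\]
has no zeros in $\Omega$.
\end{thm}

Statements of this type are known for planar dimers, where determinants are available \cite{kos}. For convex height models the weaker property of log-concavity goes back to Sheffield \cite{sheffield}. The proof below removes one vertex at a time, as in Heilmann and Lieb \cite{heilmann-lieb}, and controls the angles between conditional partition functions, as in the method of Barvinok \cite{barvinok}. The angles are defined by continuation from zero flux.

Assume for now that $J=0$. For a non-empty $\Lambda\subset\mathcal V$ let $\mathcal C_\Lambda$ be the set of restrictions to $\Lambda$ of elements of $\mathcal C$, ordered pointwise. For $\eta\in\mathcal C_\Lambda$ define
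\[
G_\Lambda(\eta)=\sum_{h\in\mathcal C,\ h|_\Lambda=\eta}w(h)\,e^{i\varphi h(p)} .
\]
The sum is finite because the graph is connected.
\begin{lem}\label{angle}
Let $J=0$. Then $G_\Lambda(\eta)\ne0$ for $0\le\varphi<\pi$. Let $\theta_\Lambda(\eta)$ be the argument of $G_\Lambda(\eta)$ that is continuous in $\varphi$ and vanishes at $\varphi=0$. Then $\eta\le\eta'$ implies $\theta_\Lambda(\eta)\le\theta_\Lambda(\eta')$.
\end{lem}
\begin{proof}
We use downward induction on $\#\Lambda$. For $\Lambda=\mathcal V$ we have $\theta_\Lambda(\eta)=\varphi\,\eta(p)$. Let $\Lambda\ne\mathcal V$, and assume the lemma for all larger sets.

Let $x\notin\Lambda$ be any vertex adjacent to $\Lambda$, and put $\Lambda'=\Lambda\cup\{x\}$. The set $K(\eta)$ of integers $k$ with $(\eta,k)\in\mathcal C_{\Lambda'}$ consists of one integer or of two consecutive ones, and
\[
G_\Lambda(\eta)=\sum_{k\in K(\eta)}G_{\Lambda'}(\eta,k).
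\]
Suppose that $K(\eta)=\{k,k+1\}$. Adding $1$ to all heights multiplies $G_{\Lambda'}$ by $e^{i\varphi}$, and so it adds $\varphi$ to $\theta_{\Lambda'}$. Since $(\eta,k)\le(\eta,k+1)\le(\eta+1,k+1)$, the induction hypothesis gives
\[
\theta_{\Lambda'}(\eta,k)\le\theta_{\Lambda'}(\eta,k+1)\le\theta_{\Lambda'}(\eta,k)+\varphi .
\]
The two terms are therefore non-zero and make an angle less than $\pi$. Their sum is non-zero, and it has a unique argument lying between theirs. That argument is continuous in $\varphi$ and vanishes at $\varphi=0$, so it equals $\theta_\Lambda(\eta)$. Hence, whether $K(\eta)$ has one element or two, $G_\Lambda(\eta)\neq0$ and
\begin{equation}\label{e:between}
\min_{k\in K(\eta)}\theta_{\Lambda'}(\eta,k)\le\theta_\Lambda(\eta)\le\max_{k\in K(\eta)}\theta_{\Lambda'}(\eta,k).
\end{equation}
Note that $\theta_\Lambda(\eta)$ does not depend on $x$. We may thus use \eqref{e:between} for any choice of $x$.

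Now let $\eta\le\eta'$ and $S=\{y\in\Lambda\mid\eta(y)<\eta'(y)\}$. Suppose first that some $y\in S$ has a neighbour $x\notin\Lambda$, and choose this $x$. There is an integer $a$ such that $h(x)-h(y)\in\{a,a+1\}$ for all $h\in\mathcal C$. For $k\in K(\eta)$ and $k'\in K(\eta')$ we get
\[
k\le\eta(y)+a+1\le\eta'(y)+a\le k'.
\]
So $\theta_{\Lambda'}(\eta,k)\le\theta_{\Lambda'}(\eta',k')$ for all such $k$ and $k'$. By \eqref{e:between}, $\theta_\Lambda(\eta)\le\theta_\Lambda(\eta')$.

Suppose next that no vertex of $S$ has a neighbour outside $\Lambda$. Replacing $\eta$ by $\eta'$ and keeping the heights outside $\Lambda$ is then a bijection between the extensions of $\eta$ and those of $\eta'$. As $J=0$, it multiplies all weights by the same positive constant. Hence $\theta_\Lambda(\eta')-\theta_\Lambda(\eta)$ equals $\varphi(\eta'(p)-\eta(p))\ge0$ if $p\in\Lambda$, and $0$ otherwise.
\end{proof}

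\begin{proof}[Proof of Theorem \ref{zeros}]
Let $\zeta=re^{i\varphi}\in\Omega$. By complex conjugation we may assume $0\le\varphi<\pi$. Adding $\log r$ to $b_p$ and subtracting it from $b_q$, we may assume $r=1$. If $J=0$ then $P(\zeta)=G_{\{q\}}(0)\ne0$ by Lemma \ref{angle}.

In general, fix a large integer $n$. Delete each coupling $J_{xy}$, and join $x$ to $y$ by $\lfloor nJ_{xy}\rfloor$ new paths instead. Each path has $n$ edges with $\Delta_e=\{0,1\}$ and $n$ edges with $\Delta_e=\{-1,0\}$. We set $b=0$ at the new vertices. The result is a height model with $J=0$.

Summing over the interior heights of one path gives the factor $\binom{2n}{n+d}$, where $d=h(y)-h(x)$. For fixed $d$,
\[
\binom{2n}{n+d}\Big/\binom{2n}{n}=\prod_{j=1}^{|d|}\frac{n-j+1}{n+j}=\exp\bigl(-d^2/n+O(n^{-2})\bigr).
\]
Only finitely many $h\in\mathcal C$ have $h(q)=0$. So the Laurent polynomials of the new models, divided by positive constants, converge to $P$ locally uniformly on $\Omega$. Since $P(1)>0$, Hurwitz's theorem completes the proof.
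\end{proof}

\section{The heat kernel on the ring}\label{kernel}
In this section and the next we consider \eqref{e:lattice} and assume \eqref{e:convex}. A configuration is a set $\sigma=\{x_1<\dots<x_N\}$ of sites. Its basis vector is $|\sigma\rangle=c_{x_1}^*\cdots c_{x_N}^*|0\rangle$. Let $R_x$ be the operator that moves a particle from $x$ to $x+1$, without a sign, and gives $0$ if the move is impossible. Then $c_{x+1}^*c_x=R_x$ for $x<L$, and $c_1^*c_L=(-1)^{N-1}R_L$.

Let $W$ be the diagonal part of \eqref{e:lattice}. For $\zeta\ne0$ put
\[
H_\zeta=W-\sum_xt_x\bigl(\zeta_xR_x+\zeta_x^{-1}R_x^*\bigr),\qquad \zeta_1=\dots=\zeta_{L-1}=1,\quad\zeta_L=\zeta .
\]
Conjugation by the diagonal unitary $\exp(-i\Phi L^{-1}\sum_xxn_x)$ turns $H$ into $H_\zeta$ with $\zeta=e^{i\varphi}$. We study the matrix elements
\[
K_{\sigma'\sigma}(\zeta)=\langle\sigma'|e^{-\beta H_\zeta}|\sigma\rangle,\qquad 0<\beta<\infty .
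\]

Any two configurations are connected by hops that avoid the bond $(L,1)$. From some configuration a hop across that bond is possible. Hence every $\sigma$ lies on a closed sequence of hops that crosses $(L,1)$ exactly once. Expand $e^{-\beta H_\zeta}$ in powers of $c-H_\zeta$, with $c>\max W$. This shows that $K_{\sigma'\sigma}$ has non-negative Laurent coefficients, that $K_{\sigma'\sigma}(1)>0$, and that $K_{\sigma\sigma}$ is not constant. By the Perron--Frobenius theorem, $H_1$ has a non-degenerate and strictly positive ground state $\psi$.

We attach an integer $h_x$ to each bond $(x,x+1)$ by requiring
\begin{equation}\label{e:height}
n_x=h_x-h_{x-1}+N\delta_{x,1},\qquad h_0=h_L .
\end{equation}
A configuration determines $h$ up to an additive constant. The operator $R_x$ lowers $h_x$ by $1$ and leaves the other heights unchanged. Convexity is used only in the next lemma.
\begin{lem}\label{gauss}
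There are $J_{xy}\ge0$, and $b_x\in\R$ with $\sum_xb_x=0$, such that
\[
W=\mathrm{const}+\sum_xb_xh_x+\sum_{x<y}J_{xy}(h_x-h_y)^2 .
\]
\end{lem}
\begin{proof}
Set $v(x,x)=\lambda$. Since $n_x^2=n_x$, we have
\[
W=\sum_xu_xn_x+\frac12\sum_{x,y}v(x,y)n_xn_y-\frac12\lambda N .
\]
Substitute \eqref{e:height}. The linear part depends only on differences of heights. The quadratic part is $\frac12\sum_{x,y}Q_{xy}h_xh_y$, where
\[
Q_{xy}=v(x,y)-v(x+1,y)-v(x,y+1)+v(x+1,y+1).
\]
The matrix $Q$ is symmetric with zero row sums. So the quadratic part has the stated form, with $J_{xy}=-Q_{xy}/2$. If $y\ne x,x\pm1$, then $Q_{xy}\le0$ by \eqref{e:convex}. If $y=x\pm1$, then $Q_{xy}\le0$ for large $\lambda$.
\end{proof}

\begin{prop}\label{nozero}
The functions $K_{\sigma'\sigma}$ have no zeros in $\Omega$.
\end{prop}
\begin{proof}
Let $\varepsilon=\beta/m$ and
\[
B=e^{-\varepsilon W}\prod_{x=1}^L(1+\varepsilon t_x\zeta_xR_x)(1+\varepsilon t_x\zeta_x^{-1}R_x^*).
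\]
Then $B=1-\varepsilon H_\zeta+O(\varepsilon^2)$. So $B^m\to e^{-\beta H_\zeta}$ as $m\to\infty$, locally uniformly in $\zeta$. We represent $\langle\sigma'|B^m|\sigma\rangle$ by a height model.

Start with $L$ vertices labelled $1,\dots,L$, which we call current. Join them cyclically by edges whose one-point sets $\Delta_e$ force the numbers \eqref{e:height} to be those of $\sigma$. Then read the factors of $B^m$ from right to left.

For a factor $1+\varepsilon t_x\zeta_xR_x$, add a new vertex with label $x$. Join it to the current vertex with label $x$, by an edge that allows the height to stay or to drop by $1$. Join it also to the current vertices with labels $x\pm1$, by edges that force the new values of $n_x$ and $n_{x+1}$ to lie in $\{0,1\}$. The new vertex now becomes the current one with label $x$. Multiply the weight by $\varepsilon t_x$ raised to the drop in height. This is the exponential of a linear function of the heights, with coefficients summing to zero.

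A factor containing $R_x^*$ is treated in the same way, with a rise in place of a drop. For a factor $e^{-\varepsilon W}$, multiply the weight by $e^{-\varepsilon W}$ evaluated at the current heights. By Lemma \ref{gauss} this has the form allowed in Definition \ref{model}, up to a positive constant. At the end, join the current vertices cyclically by edges that force the configuration $\sigma'$.

Let $q$ be the first and $p$ the last vertex with label $L$. The height functions with $h(q)=0$ correspond bijectively to the non-zero terms in the expansion of $\langle\sigma'|B^m|\sigma\rangle$. Such terms exist for large $m$, because $K_{\sigma'\sigma}(1)>0$. The power of $\zeta$ in a term is the total drop of the height with label $L$, which is $-h(p)$. Thus $\langle\sigma'|B^m|\sigma\rangle$ is a positive multiple of $P(1/\zeta)$. By Theorem \ref{zeros} it has no zeros in $\Omega$. Now apply Hurwitz's theorem.
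\end{proof}

\begin{prop}\label{product}
For each $\sigma$ and $\beta$ there is a non-empty, finite or infinite, sequence of numbers $s_j>0$ with $\sum_j1/s_j<\infty$, such that
\begin{equation}\label{e:product}
K_{\sigma\sigma}(e^{i\varphi})=K_{\sigma\sigma}(-1)\prod_j\Bigl(1+\frac{\cos^2(\varphi/2)}{s_j}\Bigr),\qquad\varphi\in\C .
\end{equation}
Moreover $K_{\sigma\sigma}(-1)>0$.
\end{prop}
\begin{proof}
The matrix $H_{1/\zeta}$ is the transpose of $H_\zeta$, so $K_{\sigma\sigma}(\zeta)=K_{\sigma\sigma}(1/\zeta)$. Hence $K_{\sigma\sigma}(\zeta)=f(s)$, where $f$ is a non-constant entire function and $s=(\zeta+2+\zeta^{-1})/4$. Since $H_{-1}$ is Hermitian, $f(0)=K_{\sigma\sigma}(-1)>0$. By Proposition \ref{nozero} all zeros of $f$ are therefore negative.

A diagonal similarity replaces every $\zeta_x$ by $\zeta^{1/L}$, and it does not change diagonal matrix elements. So $|K_{\sigma\sigma}(\zeta)|\le\exp(C|\zeta|^{1/L})$ for $|\zeta|\ge1$. Thus $f$ has order at most $1/L<1$, and Hadamard's factorization theorem gives \eqref{e:product}.
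\end{proof}

\section{Proof of the parity rule on the lattice}\label{mainproof}
We first record the standard variational bound.
\begin{lem}\label{var}
We have $D>0$ and $E(\varphi)-E(0)\le\frac12D\varphi^2$.
\end{lem}
\begin{proof}
Normalize the positive ground state $\psi$ of $H_1$. For a hop $e$ from $\sigma$ to $\sigma'$ made by $R_x$, put $\kappa_e=t_x\psi(\sigma)\psi(\sigma')$ and $\delta_e=\delta_{x,L}$. The equation $H_1\psi=E(0)\psi$ gives, for every function $f$ of the configuration,
\begin{equation}\label{e:gs}
\bigl\langle\psi f,(H_{e^{i\varphi}}-E(0))\psi f\bigr\rangle=\sum_e\kappa_e\bigl|f(\sigma')-e^{i\varphi\delta_e}f(\sigma)\bigr|^2 .
\end{equation}
Let $D_0$ be the minimum of $\sum_e\kappa_e(\chi(\sigma')-\chi(\sigma)-\delta_e)^2$ over real functions $\chi$. It is positive, because some closed sequence of hops crosses $(L,1)$ exactly once. Taking $f=e^{i\varphi\chi}$ in \eqref{e:gs} gives $E(\varphi)-E(0)\le D_0\varphi^2$.

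For small $\varphi$ the ground state is $\psi f$ with $f=1+\varphi f_1+O(\varphi^2)$. Inserting this in \eqref{e:gs} gives
\[
E(\varphi)-E(0)=\varphi^2\sum_e\kappa_e\bigl|f_1(\sigma')-f_1(\sigma)-i\delta_e\bigr|^2+O(|\varphi|^3)\ge D_0\varphi^2+O(|\varphi|^3).
\]
Hence $D=2D_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{repr} on the lattice]
(i) Expand the product \eqref{e:product} and sum over $\sigma$.

(ii) Put $\tau_j=1/(1+s_j)$ and $\nu_{\beta,\sigma}=\beta^{-1}\sum_j\tau_j\delta_{\tau_j}$. If $|\re\varphi|<\pi$, then $\sin^2(\varphi/2)\notin[1,\infty)$. For such $\varphi$, and also for $\varphi=\pi$, formula \eqref{e:product} becomes
\begin{equation}\label{e:finitebeta}
K_{\sigma\sigma}(e^{i\varphi})=K_{\sigma\sigma}(1)\exp\Bigl(-\beta\int\ell\bigl(\tau,\sin^2(\varphi/2)\bigr)\,d\nu_{\beta,\sigma}(\tau)\Bigr).
\end{equation}
Take $\varphi=\pi$ and use $\ell(\tau,1)\ge1$. This shows that the mass of $\nu_{\beta,\sigma}$ is at most $\norm{H_1}+\norm{H_{-1}}$. Let $\nu$ be a weak limit point on $[0,1]$ of these measures as $\beta\to\infty$.

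For real $\varphi$ let $E_\sigma(\varphi)$ be the least eigenvalue of $H_{e^{i\varphi}}$ whose eigenspace is not orthogonal to $|\sigma\rangle$. Then $-\beta^{-1}\log K_{\sigma\sigma}(e^{i\varphi})\to E_\sigma(\varphi)$, and \eqref{e:finitebeta} gives
\[
E_\sigma(\varphi)=E_\sigma(0)+\int\ell\bigl(\tau,\sin^2(\varphi/2)\bigr)\,d\nu(\tau),\qquad-\pi<\varphi<\pi .
\]
So each $E_\sigma$ is real analytic on $(-\pi,\pi)$. Near $\varphi=0$ the ground state is close to $\psi$ and has no zero component. There all the $E_\sigma$ coincide, and by analyticity they coincide on $(-\pi,\pi)$. Since $E=\min_\sigma E_\sigma$, we obtain
\begin{equation}\label{e:allsigma}
E_\sigma(\varphi)=E(\varphi)\qquad\text{for all $\sigma$ and all }\varphi\in(-\pi,\pi).
\end{equation}
This proves \eqref{e:E} for $|\varphi|<\pi$. Let $\varphi\uparrow\pi$. Continuity of $E$ and monotone convergence give $\nu(\{1\})=0$ and extend \eqref{e:E} to $\varphi=\pm\pi$. Finally $\nu\ne0$ by Lemma \ref{var}.

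(iii) All limit points $\nu$ define the same holomorphic function $E$ on the strip $|\re\varphi|<\pi$. So \eqref{e:finitebeta} gives $\beta^{-1}\log|K_{\sigma\sigma}(e^{i\varphi})|\to-\re E(\varphi)$ throughout the strip. Let $\lambda_j(\varphi)$ be the eigenvalues of $H_{e^{i\varphi}}$, counted with algebraic multiplicity. The integral
\[
\int_0^\infty e^{\beta z}\,\Tr e^{-\beta H_{e^{i\varphi}}}\,d\beta
\]
is then holomorphic for $\re z<\re E(\varphi)$. For large negative $z$ it equals $\sum_j(\lambda_j(\varphi)-z)^{-1}$. Hence $\re\lambda_j(\varphi)\ge\re E(\varphi)$ for all $j$.

The matrix $H_{e^{i\varphi}}$ is holomorphic in $\varphi$ and Hermitian for real $\varphi$. By Rellich's theorem \cite[Theorem II.6.1]{kato}, its eigenvalues can be labelled holomorphically near any real $\varphi_0$. Let $|\varphi_0|<\pi$ and $\lambda_j(\varphi_0)=E(\varphi_0)$. The harmonic function $\re(\lambda_j-E)\ge0$ vanishes at $\varphi_0$, so $\lambda_j=E$ near $\varphi_0$. Thus the multiplicity of the lowest eigenvalue is locally constant on $(-\pi,\pi)$. It equals $1$ at $\varphi=0$. The statement about the components is now \eqref{e:allsigma}.
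\end{proof}

The next argument uses only Theorem \ref{repr}(i), (ii) and the bound in Lemma \ref{var}. It will therefore apply to the continuum as well.

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{thouless}]
By \eqref{e:Z} we have $Z_\beta'<0$ on $(0,\pi)$. By \eqref{e:E},
\begin{equation}\label{e:current}
E'(\varphi)=\frac12\int\frac{\sin\varphi}{1-\tau\sin^2(\varphi/2)}\,d\nu(\tau),
\end{equation}
which is positive on $(0,\pi)$. Together with \eqref{e:phi} this proves Theorem \ref{main}.

Formula \eqref{e:current} shows that $\nu$ has mass $2D$. Since $\ell(\tau,y)\ge y$ for $0\le y\le1$, the lower bound in \eqref{e:thouless} follows. The upper bound is Lemma \ref{var}.

Write $\tau=4\rho/(1+\rho)^2$ with $0\le\rho<1$. The integrand in \eqref{e:current} equals
\[
\frac{(1+\rho)^2\sin\varphi}{1+2\rho\cos\varphi+\rho^2}=(1+\rho)^2\sum_{k\ge1}(-\rho)^{k-1}\sin k\varphi .
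\]
It is non-negative on $(0,\pi)$, and $\int_0^\pi E'<\infty$, so Fubini's theorem applies. The $k$th sine coefficient of $E'$ is thus $(-1)^{k-1}A_k$, where $A_k=\frac12\int(1+\rho)^2\rho^{k-1}d\nu$. It remains to use $I_\infty=-E'$ and $\sin k\varphi=(-1)^{k(N-1)}\sin k\Phi$.
\end{proof}

\section{The continuum}\label{continuum}
We write $W$ for the total potential in \eqref{e:cont}.
\begin{lem}\label{approx}
Let $V$ be convex. Then the functions $Z_\beta$ and $E$ of \eqref{e:cont} are obtained from those of lattice rings satisfying \eqref{e:convex} by three successive pointwise limits.
\end{lem}
\begin{proof}
We may assume $|\Phi|\le\pi$. Suppose first that $U$ and $V$ are continuous on $\R/\Z$. For odd $L>N$ take $t_x=L^2$, $u_x=2L^2+U(x/L)$ and $v(x,y)=V((y-x)/L)$. Then \eqref{e:convex} holds. We count the constant $2L^2$ as part of the kinetic energy.

Identify the lattice plane wave of index $k$, where $|k|<L/2$, with $e^{2\pi ikx}$. Its kinetic energy is $4L^2\sin^2((2\pi k-\Phi)/2L)$. This tends to $(2\pi k-\Phi)^2$ and is at least $4\pi^{-2}(2\pi k-\Phi)^2$. Let $\Pi$ project on the Slater determinants of plane waves with all $|k|\le M$. The matrix elements of the lattice potential are Riemann sums. So for fixed $M$ the lattice matrices $\Pi H\Pi$ converge to the continuum one as $L\to\infty$.

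The kinetic energy commutes with $\Pi$ and is at least $cM^2$ on the range of $1-\Pi$. Hence for every $\delta>0$, in both models,
\[
H\ge\Pi(H-\delta)\Pi+\bigl(cM^2-\norm W_\infty-\delta^{-1}\norm W_\infty^2\bigr)(1-\Pi).
\]
By the min-max principle, for large $M$ the $j$th eigenvalue of $H$ is within $\delta$ of that of $\Pi H\Pi$, uniformly in large $L$. Thus each eigenvalue converges.

Next let $U$ be bounded and measurable. Choose uniformly bounded continuous $U_n\to U$ in $L^1$. By the one-dimensional Sobolev inequality, the forms differ by at most $C\norm{U_n-U}_{L^1}\norm\cdot_{H^1}^2$. Again each eigenvalue converges.

Finally let $V$ be any convex interaction. Let $V_n$ agree with $V$ on $[1/n,1-1/n]$, and continue it symmetrically to $[0,1]$ along supporting lines. Then $V_n$ is continuous and convex, and $0\le V_n\uparrow V$ on $(0,1)$. The $j$th eigenvalue for $V_n$ increases to a limit, which is at most the $j$th eigenvalue for $V$. The first $j$ eigenfunctions are bounded in $H^1$, so along a subsequence they converge in $L^2$ to an orthonormal family. By lower semicontinuity and Fatou's lemma, the form for $V$ is bounded by that limit on the unit sphere of their span. So each eigenvalue converges.

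In all three steps the $j$th eigenvalue is at least $4\pi^{-2}$ times that of the free continuum ring, minus a constant. The traces therefore converge as well.
\end{proof}

To obtain strict inequalities we lift the problem to
\[
X=\{x\in\R^N\mid x_1<\dots<x_N<x_1+1\},\qquad T(x)=(x_2,\dots,x_N,x_1+1).
\]
If $\Psi$ is an antisymmetric periodic $H^1$ function, then $\xi=e^{-i\Phi\sum_jx_j}\Psi$ vanishes on $\partial X$ and satisfies $\xi\circ T=e^{-i\varphi}\xi$. In this way \eqref{e:cont} becomes the Dirichlet operator $-\Delta+W$ on $X$ with this twisted periodicity.

Let $p_\beta$ be the Dirichlet heat kernel of $-\Delta+W$ on $X$. The set $X$ is connected, and $W$ is bounded below and locally bounded in $X$. So $p_\beta>0$ on $X\times X$ by the Feynman--Kac formula \cite{simon}. On a fundamental domain of $T$, the operator $e^{-\beta H}$ has the kernel
\[
k_\varphi(x,y)=\sum_{n\in\Z}e^{-in\varphi}p_\beta(x,T^ny).
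\]
Hence $|k_\pi|<k_0$ everywhere. Compare the Hilbert--Schmidt norms of these two kernels, and test $k_0$ on the modulus of a top eigenfunction of $k_\pi$. This gives
\begin{equation}\label{e:strict}
Z_{2\beta}(\pi)<Z_{2\beta}(0),\qquad E(\pi)>E(0).
\end{equation}

\begin{proof}[Proof of Theorem \ref{repr} in the continuum]
The forms \eqref{e:Z} and \eqref{e:E} are preserved under pointwise limits, provided the limit is continuous in $\varphi$. Indeed, $\sum_ka_k=Z_\beta(0)$ stays bounded, and so does the mass of $\nu$, which is at most $E(\pi)-E(0)$. Along a subsequence all $a_k$ converge, and $\nu$ converges weakly on $[0,1]$. This gives both formulas for $0<|\varphi|<\pi$. They extend to $\varphi=0,\pm\pi$ by continuity and monotone convergence, which also excludes an atom at $\tau=1$.

The functions $Z_\beta$ and $E$ of \eqref{e:cont} are continuous, since $\Phi$ enters through an infinitesimally form-bounded perturbation. So Lemma \ref{approx} yields \eqref{e:Z} and \eqref{e:E}. By \eqref{e:strict}, $\nu\neq0$ and $a_k>0$ for some $k\ge1$.

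In each limit the masses $2D$ of the measures converge along the subsequence. The bound in Lemma \ref{var} is therefore preserved too. This completes the proofs of Theorem \ref{main} and Corollary \ref{thouless} in the continuum.
\end{proof}

\begin{proof}[Proof of Proposition \ref{counter}]
Here $W=\gamma\mathcal N$, where $\mathcal N$ counts the pairs at distance less than $2/5$. Let $r_1,\dots,r_4$ be the consecutive gaps between the particles, so that $r_1+\dots+r_4=1$. Call a gap short if it is less than $2/5$. At least two gaps are short, so $\mathcal N\ge2$.

If $\mathcal N=2$, then exactly two gaps are short, and their sum is at most $1/5$. They cannot be adjacent, since that would produce a third close pair. Conversely, if two opposite gaps are not short, then $\mathcal N=2$. So up to a null set
\[
\{\mathcal N=2\}=Y\cup TY,\qquad Y=\{x\in X\mid r_1>2/5,\ r_3>2/5\}.
\]
The convex sets $Y$ and $TY$ have disjoint closures, and $T^2Y=Y$.

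As $\gamma\to\infty$, the forms of $H-2\gamma$ increase to the Dirichlet form on $Y\cup TY$. The compactness argument in the proof of Lemma \ref{approx} shows that $E(\varphi)-2\gamma\to e(\varphi)$. Here $e(\varphi)$ is the lowest eigenvalue of the Dirichlet Laplacian on $Y$ with the condition $\xi\circ T^2=e^{-2i\varphi}\xi$.

The function $e$ has period $\pi$. The proof of \eqref{e:strict}, applied to $Y$ and $T^2$, gives $e(\pm\pi/2)>e(0)=e(\pi)$. For $N=4$ the fluxes $\Phi=\pi/2$ and $\Phi=0$ correspond to $\varphi=-\pi/2$ and $\varphi=\pi$. This proves the proposition.
\end{proof}

\end{document}
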